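\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\ob}{\mathring B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Real Analytic Milnor Fibrations without Thom Stratifications\footnote{AMS subject classifications 32S55, 14P15, 32B20.\newline
Keywords: strong \L ojasiewicz inequality, real Milnor fibration, Curve Selection Lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massey proved that a real analytic map which satisfies the strong \L ojasiewicz inequality has a Milnor fibration inside a ball. We prove this by comparing two orders of vanishing along one analytic arc. The proof also gives an explicit radius for the Milnor tube.
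\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\U$ be an open neighborhood of the origin in $\R^n$, let $G=(g_1,\dots,g_k):(\U,\0)\to(\R^k,\0)$ be real analytic, and put $X:=G^{-1}(\0)$. We write $B_\epsilon$, $\ob_\epsilon$ and $S_\epsilon$ for the closed ball, open ball and sphere of radius $\epsilon$ about the origin, in either $\R^n$ or $\R^k$.

When $G$ consists of the real and imaginary parts of a holomorphic function, the work of Milnor \cite{milnor}, Hamm and L\^e \cite{hammle}, and L\^e \cite{le} shows that $G:B_\epsilon\cap G^{-1}(S_\delta)\to S_\delta$ is a locally trivial fibration for $0<\delta\ll\epsilon\ll1$. For general real analytic maps this is false. Massey \cite{massey} showed that it holds under the following hypothesis.

\begin{defn}\label{def:L}
The map $G$ is {\bf \L-analytic at $\0$} if there are an open neighborhood $\W\subseteq\U$ of $\0$ and constants $c>0$ and $0<\theta<1$ for which the {\bf strong \L ojasiewicz inequality}
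$$
|G(x)|^\theta\ \leq\ c\,\sigma(x),\qquad\text{where}\quad \sigma(x):=\min_{|a|=1}\big|a_1\nabla g_1(x)+\dots+a_k\nabla g_k(x)\big|,
$$
holds for all $x\in\W$.
\end{defn}

At an arbitrary point $p$, one applies this definition, and everything below, to $x\mapsto G(p+x)-G(p)$. So nothing is lost by working at the origin.

The difficulty in Massey's theorem is to show that the fibers of $G$ near $X$ are transverse to $S_\epsilon$. His proof follows Hamm and L\^e. It adjoins $k$ variables and takes a Whitney stratification of an auxiliary variety in $\R^{n+k}$. It then extracts a stratification of $X$, verifies Thom's $a_G$ condition by a limit argument with conormal vectors, and finally uses that small spheres are transverse to the strata. The later treatments known to us also pass through Thom's condition; see the accounts in \cite{seade} and \cite{rss}, and the extension to deformations in Section 3 of \cite{cjt}.

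We replace all of these steps by one estimate: {\bf near the origin, a fiber other than $X$ can be tangent to a sphere only at points where $|G(x)|\geq|x|^N$.} Here $N$ is any integer greater than $1/(1-\theta)$. Tangencies which accumulate on $X-\{\0\}$ would violate this estimate. The points which violate it form a semianalytic set, and so a single arc through the origin is enough to rule them out.

\medskip

\noindent{\bf Main Result}. {\it Let $G$ be \L-analytic at $\0$ with exponent $\theta$, and let $N>1/(1-\theta)$ be an integer. Then $G$ satisfies Milnor's conditions (a) and (b) at $\0$ (Definition \ref{def:ab}).

Furthermore, there is an $\epsilon_0>0$ such that, whenever $0<\epsilon<\epsilon_0$ and $0<\delta<\epsilon^N$, the maps
$$
G:B_\epsilon\cap G^{-1}(S_\delta)\to S_\delta\qquad\text{and}\qquad G:\ob_\epsilon\cap G^{-1}(S_\delta)\to S_\delta
$$
are smooth, locally trivial fibrations, and the first is a proper, stratified submersion. The diffeomorphism type of each is the same for all such $\epsilon$ and $\delta$.}

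\medskip

This contains the Main Result, Theorem 5.7 and Corollary 5.8 of \cite{massey}, for all $n$ and $k$, with $\delta<\epsilon^N$ in place of $\delta\ll\epsilon$. The proof quotes only the Curve Selection Lemma and Ehresmann's Theorem.

The closest earlier argument that we know is Lemma 4.1 of Kurdyka, Mostowski and Parusi\'nski \cite{kmp}, a step in their proof of the gradient conjecture. For a single function $g$, they use curve selection to show that $|g(x)|\geq C|x|^{1/(1-\theta)}$ on the set where $g\neq0$ and the radial part of $\nabla g$ is at least a fixed multiple of the spherical part. They also note that this set is therefore closed away from the origin. Thus the case $k=1$ of our estimate is theirs. What we add is that the strong \L ojasiewicz inequality bounds the Lagrange multipliers at a tangency, so that the estimate holds for every $k$ and yields all of Massey's theorem. The method of comparing orders along an arc goes back to \cite{milnor}. For a related use of lower bounds on $\sigma$, to obtain transversality to large spheres, see \cite{drt}.

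\section{Analytic Arcs and Proper Submersions}\label{sec:tools}

In this section we state the two classical results that we need. The first may be found in \S19 of \cite{loj}; for polynomials, it is Lemma 3.1 of \cite{milnor}.

\begin{thm}[Curve Selection Lemma]\label{thm:csl}
Let $Z$ be a subset of an open neighborhood of $\0$ in $\R^n$, defined by finitely many equations $u_i=0$ and inequalities $v_j>0$, where the $u_i$ and $v_j$ are real analytic on that neighborhood. If $\0\in\overline Z$, then there is a real analytic arc $\gamma:(-\eta,\eta)\to\R^n$ with $\gamma(0)=\0$ and $\gamma(t)\in Z$ for $0<t<\eta$.
\end{thm}

Let $E$ be a smooth manifold with possibly empty boundary, and let $Y$ be a smooth manifold without boundary. A smooth map $E\to Y$ is a {\it stratified submersion} if its restrictions to $E-\partial E$ and $\partial E$ are submersions. These are the only strata in this paper. We allow a fibration to have empty fibers, and to have different fibers over different components of the base; both can occur when $k=1$.

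\begin{thm}[Ehresmann \cite{ehresmann}; see also \S3 of \cite{lamotke}]\label{thm:ehr}
A proper, stratified submersion $E\to Y$ is a smooth, locally trivial fibration.
\end{thm}

\begin{rem}\label{rem:homotopy}
As usual, smoothly homotopic maps $S^{k-1}\to Y$ pull such a fibration back to isomorphic smooth fibrations. Indeed, pull it back over $S^{k-1}\times\R$ by the homotopy. Local trivializations and a partition of unity lift the unit vector field of the factor $\R$ to a vector field tangent to the boundary. Its flow is complete, by properness, and gives the isomorphism.
\end{rem}

\section{Milnor's Conditions and the Fibrations}\label{sec:ab}

In this section, $G$ need only be $C^\infty$. Let $\Sigma G$ be the set of $x\in\U$ at which $\nabla g_1(x),\dots,\nabla g_k(x)$ are linearly dependent. Let $\B$ be the set of $x\in\U$ at which $x,\nabla g_1(x),\dots,\nabla g_k(x)$ are linearly dependent. Thus $\B\cap S_\epsilon$ is the set of points at which $G|_{S_\epsilon}$ is not a submersion. The following terminology is from \cite{massey}.

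\begin{defn}\label{def:ab}
{\bf Milnor's condition (a)} holds at $\0$ if $\Sigma G\subseteq X$ near $\0$. {\bf Milnor's condition (b)} holds at $\0$ if $X\cap\overline{\B-X}\subseteq\{\0\}$ near $\0$.
\end{defn}

The passage from these conditions to the fibrations is standard. With (b) in a quantitative form, all radii can be treated at once.

\begin{prop}\label{prop:fib}
Suppose that $B_{\epsilon_0}\subseteq\U$, that $B_{\epsilon_0}\cap\Sigma G\subseteq X$, and that $|G(x)|\geq|x|^N$ for all $x\in B_{\epsilon_0}\cap(\B-X)$. Then, for $0<\epsilon<\epsilon_0$ and $0<\delta<\epsilon^N$, the map
$$
G:B_\epsilon\cap G^{-1}(S_\delta)\to S_\delta
$$
is a proper, stratified submersion. This map and its restriction to $\ob_\epsilon\cap G^{-1}(S_\delta)$ are smooth, locally trivial fibrations, whose diffeomorphism types do not depend on $\epsilon$ and $\delta$.
\end{prop}

\begin{proof}
Define
$$
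\Phi:B_1\times(0,\epsilon_0)\to\R^k\times(0,\epsilon_0),\qquad \Phi(u,\epsilon):=(G(\epsilon u),\epsilon).
$$
This map is proper, since $B_1$ is compact. Let $Y$ be the open subset $\{(y,\epsilon)\mid 0<|y|<\epsilon^N\}$ of the target, and let $E:=\Phi^{-1}(Y)$.

Take $(u,\epsilon)\in E$ and put $x=\epsilon u$. As $G(x)\neq\0$, the map $G$ is a submersion at $x$. If $|u|=1$, then $0<|G(x)|<|x|^N$, so $x\notin\B$ and $G|_{S_\epsilon}$ is a submersion at $x$. Since $\Phi$ preserves the coordinate $\epsilon$, it follows that $\Phi:E\to Y$ is a proper, stratified submersion. By Theorem \ref{thm:ehr}, it is a smooth, locally trivial fibration.

Both properties pass to the restriction of $\Phi$ over the submanifold $S_\delta\times\{\epsilon\}$ of $Y$. Under $u\mapsto\epsilon u$, this restriction is the map in the statement. The allowed pairs $(\epsilon,\delta)$ form a connected open subset of $\R^2$, so the embeddings $S^{k-1}\to Y$, $v\mapsto(\delta v,\epsilon)$, are all smoothly homotopic. By Remark \ref{rem:homotopy}, the fibrations are all isomorphic. Finally, the trivializations and isomorphisms preserve boundaries, and deleting the boundaries gives the assertions for $\ob_\epsilon$.
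\end{proof}

\section{The Main Theorem}\label{sec:main}

Now let $G$ be \L-analytic at $\0$, with $\W$, $c$ and $\theta$ as in Definition \ref{def:L}. By homogeneity in $a$, the strong \L ojasiewicz inequality says that
\begin{equation}\label{eq:L}
|a|\,|G(x)|^\theta\ \leq\ c\,\big|a_1\nabla g_1(x)+\dots+a_k\nabla g_k(x)\big|\qquad\text{for all } x\in\W,\ a\in\R^k.
\end{equation}
At a point of $\W\cap\Sigma G$, the right side vanishes for some $a\neq\0$. Hence
\begin{equation}\label{eq:a}
\W\cap\Sigma G\subseteq X.
\end{equation}

Here is the estimate announced in the introduction.

\begin{lem}\label{lem:main}
Let $N>1/(1-\theta)$ be an integer. Then there is an $\epsilon_0>0$ such that $B_{\epsilon_0}\subseteq\W$ and
$$
|G(x)|\geq|x|^N\qquad\text{for all } x\in B_{\epsilon_0}\cap(\B-X).
$$
\end{lem}

\begin{proof}
Otherwise, $\0$ is in the closure of
$$
Z:=\big\{x\in\W\cap\B\ \big|\ 0<|G(x)|^2<|x|^{2N}\big\}.
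$$
The set $\B$ is defined by one analytic equation, the vanishing of the Gram determinant of $x,\nabla g_1,\dots,\nabla g_k$. So Theorem \ref{thm:csl} gives an analytic arc $\gamma$ with $\gamma(0)=\0$ and $\gamma(t)\in Z$ for small $t>0$. The arcs $\gamma$ and $\mu:=G\circ\gamma$ vanish at $t=0$, but not identically. Write
$$
\gamma(t)=vt^\alpha+\cdots,\qquad \mu(t)=wt^\beta+\cdots,\qquad v\neq\0,\quad w\neq\0,\quad \alpha,\beta\geq1.
$$
Since $|\mu(t)|<|\gamma(t)|^N$ for small $t>0$, we have $\beta\geq N\alpha$.

Fix a small $t>0$. By \eqref{eq:a}, the vectors $\nabla g_i(\gamma(t))$ are independent. As $\gamma(t)\in\B$, there is therefore an $a\in\R^k$ with $\gamma(t)=\sum_i a_i\nabla g_i(\gamma(t))$. At this $t$, the chain rule and \eqref{eq:L} give
$$
\gamma\cdot\gamma'=a\cdot\mu'\qquad\text{and}\qquad |a|\,|\mu|^\theta\leq c\,|\gamma|.
$$
The Cauchy--Schwarz inequality eliminates $a$. Thus, for all small $t>0$,
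\begin{equation}\label{eq:arc}
|\mu|^\theta\,|\gamma\cdot\gamma'|\ \leq\ c\,|\gamma|\,|\mu'|.
\end{equation}
Now $\gamma\cdot\gamma'=\alpha|v|^2t^{2\alpha-1}+\cdots$. So, as $t\to0^+$, the left and right sides of \eqref{eq:arc} are asymptotic to positive multiples of $t^{\theta\beta+2\alpha-1}$ and $t^{\alpha+\beta-1}$, respectively. This forces $\theta\beta+2\alpha-1\geq\alpha+\beta-1$, and hence
$$
\alpha\ \geq\ (1-\theta)\beta\ \geq\ (1-\theta)N\alpha\ >\ \alpha,
$$
a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
A map which is \L-analytic at $\0$ satisfies Milnor's conditions (a) and (b) at $\0$.
\end{thm}

\begin{proof}
Condition (a) is \eqref{eq:a}. For (b), let $x\in\ob_{\epsilon_0}\cap X\cap\overline{\B-X}$. By Lemma \ref{lem:main} and continuity, $|x|^N\leq|G(x)|=0$. Hence $x=\0$.
\end{proof}

\begin{cor}\label{cor:main}
With $N$ and $\epsilon_0$ as in Lemma \ref{lem:main}, the two Milnor fibrations in the Main Result exist for $0<\epsilon<\epsilon_0$ and $0<\delta<\epsilon^N$, and have the properties stated there.
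\end{cor}

\begin{proof}
The hypotheses of Proposition \ref{prop:fib} are supplied by \eqref{eq:a} and Lemma \ref{lem:main}.
\end{proof}

This completes the proof of the Main Result.

\section{Comments}\label{sec:comments}

\begin{rem}
The requirement $N>1/(1-\theta)$ cannot be weakened to $N\geq1/(1-\theta)$. The function $G(x)=|x|^2/2$ is \L-analytic with $\theta=1/2$. Its fiber over $\delta$ inside $B_\epsilon$ is a sphere if $0<\delta<\epsilon^2/2$, and is empty if $\epsilon^2/2<\delta<\epsilon^2$. So the Main Result would be false with $N=2$.
\end{rem}

\begin{rem}
The proof works under the weaker hypothesis that, for some $m\geq0$,
$$
|x|^m\,|G(x)|^\theta\leq c\,\sigma(x)\qquad\text{for all }x\in\W.
$$
The inclusion \eqref{eq:a} still holds, because $\0\in X$. The left side of \eqref{eq:arc} acquires a factor $|\gamma|^m$, which leads to $(m+1)\alpha\geq(1-\theta)\beta$. Hence the Main Result holds with any integer $N>(m+1)/(1-\theta)$.

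This covers maps which are not \L-analytic. For example, $G(u,v)=(u,\,v(u^2+v^2))$ has Jacobian determinant $u^2+3v^2$, and so satisfies the weaker inequality near $\0$ with $m=2$. But along $v=0$, near the origin, we have $|G|=|u|$ and $\sigma=u^2$.
\end{rem}

\begin{rem}
On the way to his theorem, Massey shows that $X$ has a Thom $a_G$ stratification (Lemma 5.5 of \cite{massey}). That fact is of independent interest; our argument neither uses it nor reproves it. Nor do we address his questions about the fibration $G/|G|$ on the sphere, which also involve the points where $|G(x)|\geq|x|^N$.
\end{rem}

\end{document}
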